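\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\gain}{gain}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cube}{\{\pm1\}^N}

\begin{document}
\title{A running time lower bound for bi-criteria approximation of $k$-means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Euclidean space of any dimension, one can find $O(k\log(1/\eps))$ centers whose $k$-means cost is at most $1+\eps$ times that of the best $k$ centers. The known algorithms take time $n^{\poly(1/\eps)}$. We show that this form of running time is necessary, even if polynomially many more centers are allowed. Assuming the randomized Gap Exponential Time Hypothesis, any algorithm that achieves ratio $1+\eps$ with $k^{1+c\sqrt\eps}$ centers needs time $n^{\Omega(1/\sqrt\eps)}$. In particular, there are no functions $f,g$ for which ratio $1+\eps$ can be achieved with $g(\eps)k$ centers in time $f(\eps)\,\poly(n,d)$. The same conclusion holds for Euclidean $k$-median and $k$-center, and a slightly weaker bound follows from the Exponential Time Hypothesis. The proof hides a constraint satisfaction problem in the second-order term of the rate--distortion function of the Boolean cube.
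\end{abstract}

\section{Introduction}

The $k$-means objective measures how well a data set is summarized by a small number of representative points.

\begin{definition}
An instance of \emph{$k$-means} consists of a set $X\subset\bbR^d$ of $n$ points and an integer $k$. The cost of a set of centers $Z\subset\bbR^d$ is $\cost_X(Z)=\sum_{x\in X}\min_{z\in Z}\|x-z\|^2$. We write $\OPT_k$ for the least cost of a set of $k$ centers.
\end{definition}

In high dimension the problem is APX-hard \cite{ACKS,CKL}, and a long line of work has brought the approximation factor down to $3+\ln 2+\eps$ \cite{Spectral} and then $11/3+\eps$ \cite{Iterative}. Ratio $1+\eps$ with exactly $k$ centers requires time nearly exponential in $k/\eps$, under suitable hypotheses \cite{CKSS,KM}.

Makarychev, Makarychev, Sviridenko, and Ward \cite{MMSW} showed that these obstacles disappear when the algorithm may open $\beta k$ centers and is still compared with $\OPT_k$. The ratio of their \emph{bi-criteria} algorithm tends to $1$ exponentially fast in $\beta$. Thus $O(k\log(1/\eps))$ centers give ratio $1+\eps$ in every dimension. Their algorithm first lists $n^{O(\log(1/\eps)/\eps^2)}$ candidate centers and then rounds a linear program over this list. The list can be replaced by the centroids of all $O(1/\eps)$-tuples of input points \cite{IKI}, which gives running time $n^{O(1/\eps)}$; see also Hsu and Telgarsky \cite{HT}. Much faster bi-criteria algorithms are based on adaptive sampling \cite{ADK,Wei,KN}. They place centers at input points, and so in general they lose a factor of $2$.

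This leaves a basic question. \emph{Can a generous supply of extra centers give ratio $1+\eps$ in polynomial time with an exponent that does not depend on $\eps$?} A positive answer would make nearly optimal clustering tractable in high dimension whenever the exact number of clusters is unimportant. The lower bounds above do not address the question. Neither does the bi-criteria hardness result of Bhattacharya, Goyal, and Jaiswal \cite{BGJ}, which concerns fewer than $2k$ centers. Indeed, with $O(k\log(1/\eps))$ centers the problem is in P for every fixed $\eps$. To our knowledge, no lower bound on the exponent was known in this regime.

\subsection{Our Results}

We answer the question in the negative. Throughout, algorithms may be randomized and must succeed with probability $2/3$. The hypotheses Gap-ETH and ETH refer to their randomized versions (see Section~\ref{sec:prelim}).

\begin{theorem}\label{thm:main}
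Assume Gap-ETH. There are constants $c,\eps_0>0$ such that the following holds for every fixed rational $\eps\in(0,\eps_0]$. No algorithm with running time $O(n^{c/\sqrt\eps})$ finds, for all instances with sufficiently large $k$, at most $k^{1+c\sqrt\eps}$ centers of cost at most $(1+\eps)\OPT_k$. This holds even if $d=O(\log n/\sqrt\eps)$ and all coordinates belong to a fixed finite set.
\end{theorem}

Together with the known algorithms, Theorem~\ref{thm:main} shows that the best exponent of $n$ is $(1/\eps)^{\Theta(1)}$ for every number of centers from $\Theta(k\log(1/\eps))$ up to $k^{1+c\sqrt\eps}$. It has two further consequences.

First, the discretization step used by many algorithms for $k$-means cannot be made efficient. No algorithm with running time $f(\eps)n^{o(1/\sqrt\eps)}$ can even produce a list of candidate centers that contains one $(1+\eps)$-approximate solution, because rounding a linear program over that list, as in \cite{MMSW}, would contradict the theorem.

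Second, in dimension $d=\Theta(\log n/\sqrt\eps)$ the lower bound reads $2^{\Omega(d)}$. The centroid sets of Matou\v{s}ek \cite{Mat}, combined with \cite{MMSW}, give time $(1/\eps)^{O(d)}\poly(n)$. So in this dimension the bound is tight up to a factor $\log(1/\eps)$ in the exponent.

Under the weaker hypothesis ETH we obtain almost the same exponent.

\begin{theorem}\label{thm:eth}
Assume ETH, and let $c$ be a sufficiently small constant. For all constants $a,C>0$, no algorithm that receives $\eps$ as part of its input achieves the guarantee of Theorem~\ref{thm:main} in time $2^{\eps^{-C}}\cdot n^{\eps^{-1/2+a}}$.
\end{theorem}

Both theorems remain true if the cost is the sum of the $p$-th powers of the distances, for any fixed $p\ge1$. This includes $k$-median. They also hold for $k$-center, with $k^{1+c\eps}$ centers. All of these statements follow from one reduction, given in Theorem~\ref{thm:gap}. It shows that it is hard to distinguish point sets that can be covered by $n^{1-\Omega(\eps)}$ balls of radius $r$ from point sets in which \emph{every} ball of radius $(1+3\eps)r$ contains at most $\eps^{-2}$ points.

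We do not determine the exact exponent, which lies between $1/\sqrt\eps$ and $1/\eps$ up to constant factors. Our results also have no bearing on the best constant ratio achievable with exactly $k$ centers.

\medskip
\textbf{Techniques.} It is known to be hard to find a single dense ball \cite{BES}. One dense ball, however, has little effect on the clustering cost. We need a reduction in which a satisfying assignment, unknown to the reduction, yields good clusters for nearly \emph{all} points.

Our starting point is Shannon's rate--distortion theory \cite{CT}. Suppose that we cluster random points of $\cube$ using about $e^{t^2N/2}$ centers, where $t$ is small. Optimal centers have the form $t\sigma$ with $\sigma\in\cube$, and every sign pattern $\sigma$ is equally good. Each center carries $N$ bits, although the instance needs only $2^{O(t^2N)}$ points. We break the tie among sign patterns by appending one quadratic coordinate of small weight for each equation of a system of parity constraints. A center then gains an extra $\Theta(t^4)$ for each equation that its sign pattern satisfies. This gives $\eps\approx t^4$ and $\log n\approx\sqrt\eps\,N$.

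To turn one good assignment into a whole clustering, we mask the system so that each assignment generates a large, $3$-wise independent family of equally good ones. Randomizing a witness in order to obtain a covering is an idea of Feige and Kilian \cite{FK}, who used it for graph coloring. We prove that the family covers the cube by a second moment argument followed by isoperimetry. Arguments of this type are familiar from lossy source coding with sparse linear codes \cite{MW}.

Section~\ref{sec:prelim} states the hypotheses and the standard inequalities that we use. Section~\ref{sec:reduction} describes the reduction and deduces Theorems~\ref{thm:main} and~\ref{thm:eth}. Sections~\ref{sec:complete} and~\ref{sec:sound} analyze the satisfiable and the unsatisfiable case. The masking step is in Appendix~\ref{app:mask}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Complexity assumptions}

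In the problem \emph{Gap-3SAT$(\eta_0)$} we are given a 3-CNF formula with $m$ clauses. We must distinguish the \emph{yes} case, in which the formula is satisfiable, from the \emph{no} case, in which every assignment violates at least $\eta_0m$ clauses.

Gap-ETH \cite{Dinur16,MR} asserts that for some constants $\eta_0,c_0>0$ this problem has no algorithm with running time $O(2^{c_0m})$. ETH asserts that 3SAT with $v$ variables has no algorithm with running time $O(2^{c_0v})$, for some $c_0>0$. By the sparsification lemma \cite{IPZ} and the quasi-linear PCP theorem \cite{Dinur07}, ETH implies that for some $\eta_0>0$ and every $b>0$, Gap-3SAT$(\eta_0)$ has no algorithm with running time $2^{O(m^{1-b})}$.

We fix $\eta_0$. All constants below depend only on $\eta_0$, unless we say otherwise.

\subsection{Inequalities on the cube}

Let $\mu$ be the uniform distribution on $\cube$. Logarithms are natural, and $\KL$ denotes relative entropy. Put
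\[
I(a)=\frac{(1+a)\ln(1+a)+(1-a)\ln(1-a)}2=\sum_{j\ge1}\frac{a^{2j}}{2j(2j-1)}.
\]
Then $I(a)\ge a^2/2+a^4/12$ on $[-1,1]$, and $I(a)\le a^2/2+a^4/12+a^6$ for $|a|\le1/2$. We use the following standard facts \cite{BLM,CT}.

\begin{enumerate}
\item[(F1)] If changing one coordinate changes a function on $\cube$ by at most $\ell$, then its variance under any product distribution is at most $N\ell^2/4$.
\item[(F2)] If $A,A'\subset\cube$ are at Hamming distance at least $h$, then $\mu(A)\mu(A')\le e^{-h^2/N}$. (Apply McDiarmid's inequality to both tails of the distance to $A$.)
\item[(F3)] If $\nu$ has mean $a\in[-1,1]^N$ and $\pi$ is the product distribution with mean $a$, then $\KL(\nu\|\mu)=\KL(\nu\|\pi)+\sum_iI(a_i)$.
\item[(F4)] (Shearer) If $\pi$ is a product distribution and every coordinate belongs to at most $B$ of the sets $S_j$, then the marginals satisfy $\sum_j\KL(\nu_{S_j}\|\pi_{S_j})\le B\cdot\KL(\nu\|\pi)$.
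\item[(F5)] (Pinsker) If $|f|\le1$, then $(\E_\nu f-\E_\pi f)^2\le2\KL(\nu\|\pi)$.
\end{enumerate}

\section{Reduction from Gap-3SAT to $k$-means}\label{sec:reduction}

\begin{theorem}\label{thm:gap}
There are constants $\kappa,\eps_0\in(0,1/16)$ and a randomized reduction with the following properties. It receives an instance of Gap-3SAT$(\eta_0)$ with $m$ clauses and a rational number $\eps\in[m^{-1/10},\eps_0]$. It outputs a number $r>0$, with $r^2$ rational, and a set $X$ of $n=2^{\Theta(\sqrt\eps\,m)}$ points in dimension $d=\Theta(m)$, all of norm at most $2r$. It runs in time $\poly(n)$. With probability at least $0.9$:
\begin{enumerate}
\item in the yes case, at most $n^{1-\kappa\sqrt\eps}$ balls of radius $r$ cover all but at most $n^{1-\kappa\eps}$ points of $X$;
\item in the no case, every ball of radius $(1+3\eps)r$ contains at most $\eps^{-2}$ points of $X$.
\end{enumerate}
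For fixed $\eps$, the coordinates belong to a fixed finite set.
\end{theorem}

We first show that this implies our main results.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:eth}]
Fix $p\ge1$, let the cost be the sum of the $p$-th powers of the distances, and let $c\le\kappa$. Given a formula with $m$ large, apply Theorem~\ref{thm:gap} and run the assumed algorithm with $k=\lfloor n^{1-\kappa\sqrt\eps}\rfloor$. Accept if more than $\eps n$ points lie within distance $(1+3\eps)r$ of the returned centers. Suppose that both the reduction and the algorithm succeed. The algorithm's success probability can be amplified by repetition.

In the yes case we may assume that some ball of the cover meets $X$. Then every uncovered point is within distance $5r$ of its center. Hence
\[
\OPT_k\le nr^p(1+5^pn^{-\kappa\eps})\le(1+\eps/2)nr^p.
\]
If we rejected, the returned centers would have cost at least $(1-\eps)(1+3\eps)nr^p$. This exceeds $(1+\eps)(1+\eps/2)nr^p$, a contradiction.

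In the no case the algorithm returns at most $k^{1+c\sqrt\eps}\le n^{1-\kappa^2\eps}\le\eps^3n$ centers. At most $\eps n$ points are within distance $(1+3\eps)r$ of them, so we reject.

For $k$-center take $k=\lfloor2n^{1-\kappa\eps}\rfloor$. In the yes case $k$ balls of radius $r$ cover all of $X$. In the no case $k^{1+c\eps}\le4n^{1-\kappa^2\eps^2}\le\eps^3n$ balls of radius $(1+3\eps)r$ do not. The estimates on $n$ used so far hold for large $m$, because $\eps^2\ln n=\Omega(m^{3/4})$.

For fixed $\eps$, the whole procedure takes time $\poly(n)+O(n^{c/\sqrt\eps})=2^{O((\sqrt\eps+c)m)}$. This contradicts Gap-ETH if $c$ and $\eps_0$ are small enough.

For Theorem~\ref{thm:eth} we may assume $a\le1/2$. Let $b=\min\{1/10,1/(2C)\}$ and choose a rational $\eps\in[m^{-b},2m^{-b}]$. The total time is $2^{O(\sqrt m+\eps^am)}=2^{m^{1-\Omega(1)}}$, which contradicts ETH.
\end{proof}

We now describe the reduction. A \emph{4-XOR system} consists of $M$ equations in variables $x\in\cube$. The $j$-th equation has the form $x_{j_1}x_{j_2}x_{j_3}x_{j_4}=b_j$, with four distinct indices and $b_j\in\{\pm1\}$. Let $\sat(x)$ be the number of equations that $x$ satisfies. For $S\subset[N]$ write $\sigma_S=\prod_{i\in S}\sigma_i$. The next lemma is proved in Appendix~\ref{app:mask}.

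\begin{lemma}\label{lem:mask}
There are constants $B\ge1$ and $\eta\in(0,1)$ and a polynomial-time reduction from Gap-3SAT$(\eta_0)$ to a 4-XOR system and an integer $0\le s\le M$. The system has $m\le N\le O(m)$ variables, and each variable occurs in at most $B$ equations. Moreover:
\begin{enumerate}
\item In the yes case there is a distribution $\calS$ on assignments $\sigma$ with $\sat(\sigma)\ge s$ such that, for all $0\le\theta\le1/B$,
\begin{equation}\label{eq:enum}
\sum_{S\subset[N]}\big(\E_{\sigma\sim\calS}\,\sigma_S\big)^2\,\theta^{|S|}\le\exp(B\theta^4N).
\end{equation}
\item In the no case $\sat(\sigma)\le s-\eta N$ for every $\sigma\in\cube$.
\end{enumerate}
\end{lemma}

\textbf{Construction.} Take the system from Lemma~\ref{lem:mask}, and note that $M\le BN$. Fix a constant $w\le\eta/(72B^2)$ that is the square of a positive rational number. Define $\psi:\bbR^N\to\bbR^M$ and $\varphi:\bbR^N\to\bbR^{N+M}$ by
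\[
\psi_j(x)=\tfrac12\big(x_{j_1}x_{j_2}+b_j\,x_{j_3}x_{j_4}\big),\qquad
\varphi(x)=\big(x,\ \sqrt w\,\psi(x)\big).
\]
On the cube, $\psi_j(x)=\pm1$ if $x$ satisfies equation $j$, and $\psi_j(x)=0$ otherwise. Thus $\|\psi(x)\|^2=\sat(x)$.

Let $\kappa=w\eta/40$, and let $t$ be the power of $1/2$ with $4\eps\le\kappa t^4<64\eps$. Put
\begin{gather*}
\tau=\kappa t^4N,\qquad R=\Big(\frac{t^2}2+\frac{t^4}{12}\Big)N,\qquad G=t^2N+wt^4s,\\
\rho=N+\frac{wM}2,\qquad r^2=\rho-G+8\tau.
\end{gather*}
Here $R$ is essentially the logarithm of the number of centers, $G$ is the amount by which a good center reduces the squared distance, and $\tau$ is the unit in which we measure errors. Let
\[
\Omega=\{x\in\cube:\ |\sat(x)-M/2|\le\tau\}.
\]
Choose an integer $n$ with $e^{R+\tau}\le n\le2e^{R+\tau}$. Draw $n$ independent uniform points $x$ from $\Omega$ by rejection sampling, and let $X$ consist of their images $\varphi(x)$.

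\medskip
\textbf{Analysis.} We take $\eps_0$ sufficiently small. Then $t$ is smaller, and $N\ge\eps_0^{-10}$ is larger, than any constant that we need. Since $\eps\ge N^{-1/10}$, we have
\[
\tau\ge4\eps N\ge N^{0.9},\qquad t^6N\ge N^{0.85},\qquad t^2N/2\le\ln n\le t^2N.
\]
We use these bounds without further comment.

By (F1) and Chebyshev's inequality, $\mu(\Omega)\ge1/2$. So the sampling takes time $\poly(n)$ and produces distinct points, except with probability $0.01$. Since $wM\le N$, we have $N/2\le r^2\le2N$ and $\|\varphi(x)\|\le\sqrt{2N}\le2r$.

For $z\in\bbR^{N+M}$ define $\gain_z(x)=2\langle z,\varphi(x)\rangle-\|z\|^2$. We have $\|\varphi(x)-z\|^2=\|\varphi(x)\|^2-\gain_z(x)$, and therefore
\begin{equation}\label{eq:dist}
\Big|\,\|\varphi(x)-z\|^2-\big(\rho-\gain_z(x)\big)\Big|\le\tau\qquad\text{for all }x\in\Omega.
\end{equation}
In the next two sections we show that gain $G-7\tau$ is attained nearly everywhere in the yes case, while gain $G-16\tau$ is very rare in the no case.

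\section{Covering the Points in the Yes Case}\label{sec:complete}

For $\sigma$ in the support of $\calS$, consider the center
\[
z_\sigma=\varphi(t\sigma)=\big(t\sigma,\ \sqrt w\,t^2\psi(\sigma)\big).
\]
Write $\gain_\sigma$ for $\gain_{z_\sigma}$. Flipping one coordinate of $x$ changes at most $B$ entries of $\psi(x)$, each by at most $1$. So it changes $\gain_\sigma(x)$ by at most $4t+2wt^2B\le6t$.

\begin{lemma}\label{lem:cover}
There is a set $A^+\subset\cube$ with $1-\mu(A^+)\le16\exp(Bt^8N-\kappa^2t^6N)$ such that, for every $x\in A^+$,
\[
\Pr_{\sigma\sim\calS}\big(\gain_\sigma(x)\ge G-7\tau\big)\ge\tfrac14e^{-R-\tau/4}.
\]
\end{lemma}

\begin{proof}
Let $\pi_\sigma$ be the product distribution on the cube with mean $t\sigma$. Its density with respect to $\mu$ is $L_\sigma(x)=\prod_i(1+t\sigma_ix_i)$. Call the pair $(\sigma,x)$ \emph{good} if
\[
\gain_\sigma(x)\ge G-\tau\qquad\text{and}\qquad\ln L_\sigma(x)\le R+\tau/4.
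\]
Fix $\sigma$ and let $x\sim\pi_\sigma$. Since $\varphi$ is multilinear, $\E\varphi(x)=z_\sigma$. Hence
\[
\E\gain_\sigma(x)=\|z_\sigma\|^2=t^2N+wt^4\sat(\sigma)\ge G.
\]
Also $\E\ln L_\sigma(x)=N\cdot I(t)\le R+t^6N\le R+\tau/8$. By (F1), both random variables have variance $O(t^2N)$, which is negligible compared with $\tau^2$. So $(\sigma,x)$ is good with probability at least $1/2$.

Now define $f(x)=\E_{\sigma\sim\calS}\big[L_\sigma(x)\cdot\mathbf 1\{(\sigma,x)\text{ is good}\}\big]$. We have just shown that $\E_\mu f\ge1/2$. On the other hand,
\[
0\le f(x)\le\E_\sigma L_\sigma(x)=\sum_{S}t^{|S|}\,(\E_\sigma\sigma_S)\,x_S.
\]
Parseval's identity and (\ref{eq:enum}) with $\theta=t^2$ give $\E_\mu f^2\le\exp(Bt^8N)$. By the Paley--Zygmund inequality, the set $A=\{x:f(x)\ge1/4\}$ has measure
\[
\mu(A)\ge\tfrac1{16}\exp(-Bt^8N).
\]
Good pairs have $L_\sigma(x)\le e^{R+\tau/4}$. Thus, for every $x\in A$, the pair $(\sigma,x)$ is good with probability at least $\frac14e^{-R-\tau/4}$ over $\sigma\sim\calS$.

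Let $A^+$ be the set of points within Hamming distance $h=\kappa t^3N$ of $A$. By (F2), we have $1-\mu(A^+)\le e^{-\kappa^2t^6N}/\mu(A)$. Moving a distance of at most $h$ decreases each $\gain_\sigma$ by at most $6th=6\tau$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}, part 1]
A uniform point of $\Omega$ lies outside $A^+$ with probability at most $2(1-\mu(A^+))$. By Markov's inequality, with probability $0.99$ the fraction of sampled points outside $A^+$ is at most
\[
3200\exp(Bt^8N-\kappa^2t^6N)\le\exp(-\kappa^2t^6N/2)\le n^{-\kappa^2t^4/2}\le n^{-\kappa\eps}.
\]
Fix such a sample, and draw $K=\lceil4e^{R+\tau/4}(1+\ln n)\rceil$ independent assignments from $\calS$. By Lemma~\ref{lem:cover} and a union bound, with positive probability every sampled $x\in A^+$ has $\gain_\sigma(x)\ge G-7\tau$ for one of them. By (\ref{eq:dist}), this implies $\|\varphi(x)-z_\sigma\|^2\le\rho-G+8\tau=r^2$. Finally,
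\[
K\le ne^{-\tau/2}\le n^{1-\kappa t^2/2}\le n^{1-\kappa\sqrt\eps},
\]
where the last step uses $t^2\ge2\sqrt{\eps/\kappa}$.
\end{proof}

\section{Bounding Every Cluster in the No Case}\label{sec:sound}

We regard a cluster as a distribution $\nu$ on the cube. Its best center is $\E_\nu\varphi$, and this center has average gain $\|\E_\nu\varphi\|^2$. We show that a large cluster, meaning one of small relative entropy, has small gain.

Such a cluster might try to gain in two ways other than by satisfying equations. It might correlate the coordinates, or it might bias them by amounts other than $\pm t$. Both cost entropy. Since $w$ is small, the quadratic coordinates cannot repay this cost.

\begin{lemma}\label{lem:entropy}
Let $\lambda=2/(1+t^2/3)$. In the no case, every distribution $\nu$ on $\cube$ satisfies
\[
\|\E_\nu\varphi\|^2\le G-20\tau+\lambda\big(\KL(\nu\|\mu)-R\big).
\]
\end{lemma}

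\begin{proof}
Let $a=\E_\nu x$, and let $\pi$ be the product distribution with mean $a$. Choose $\sigma\in\cube$ with $a_i=\sigma_i|a_i|$ for all $i$. Put
\[
D=\KL(\nu\|\mu),\qquad D_0=\KL(\nu\|\pi),\qquad P=\sum_i(a_i^2-t^2)^2.
\]

We first bound the linear coordinates. Since $\lambda(1/2+t^2/6)=1$, we have the identity
\[
a_i^2=\lambda\Big(\frac{a_i^2}2+\frac{a_i^4}{12}\Big)+\frac\lambda{12}\big(t^4-(a_i^2-t^2)^2\big).
\]
Sum over $i$ and apply (F3). Using $\lambda\ge1$ and $\lambda(R+t^4N/12)=t^2N$, we get
\begin{equation}\label{eq:linear}
\|a\|^2\le\lambda(D-D_0)+\frac\lambda{12}(t^4N-P)\le t^2N+\lambda(D-R)-D_0-\frac P{12}.
\end{equation}

We next bound the quadratic coordinates. The function $\psi_j$ is bounded by $1$ and depends only on the variables of equation $j$. Also $\E_\pi\psi=\psi(a)$. So (F5) and (F4) give
\[
\|\E_\nu\psi-\psi(a)\|^2\le2BD_0.
\]
For any $i,i'$, the number $|a_ia_{i'}|$ lies between $a_i^2$ and $a_{i'}^2$. Hence $|\psi_j(a)-t^2\psi_j(\sigma)|$ is at most the maximum of $|a_i^2-t^2|$ over the four variables $i$ of equation $j$. Therefore
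\[
\|\psi(a)-t^2\psi(\sigma)\|^2\le BP.
\]
Let $u=\|\E_\nu\psi-t^2\psi(\sigma)\|$. The last two bounds give $u^2\le4BD_0+2BP$. Recall that $\|\psi(\sigma)\|^2=\sat(\sigma)$, which is at most $s-\eta N$ and at most $BN$. Thus
\begin{align*}
\|\E_\nu\psi\|^2&\le t^4(s-\eta N)+2t^2\sqrt{BN}\,u+u^2\\
&\le t^4(s-\eta N)+\frac\eta2t^4N+\Big(\frac{2B}\eta+1\Big)u^2
\le t^4\Big(s-\frac{\eta N}2\Big)+\frac{3B}\eta u^2.
\end{align*}
Multiply by $w$, and use $w\le\eta/(72B^2)$ and $w\eta t^4N/2=20\tau$. We obtain
\begin{equation}\label{eq:quad}
w\|\E_\nu\psi\|^2\le wt^4s-20\tau+\frac{D_0}6+\frac P{12}.
\end{equation}
Adding (\ref{eq:linear}) and (\ref{eq:quad}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}, part 2]
Fix any $z$, and let $Y=\{x\in\Omega:\|\varphi(x)-z\|\le(1+4\eps)r\}$. We claim that
\begin{equation}\label{eq:small}
\mu(Y)\le e^{-R-2\tau}.
\end{equation}
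We may assume that $Y$ is nonempty. We have $(1+4\eps)^2r^2\le r^2+18\eps N\le r^2+7\tau$. So, by (\ref{eq:dist}), every $x\in Y$ has $\gain_z(x)\ge G-16\tau$. Let $\nu$ be uniform on $Y$. Then
\[
\|\E_\nu\varphi\|^2\ge2\langle z,\E_\nu\varphi\rangle-\|z\|^2\ge G-16\tau.
\]
By Lemma~\ref{lem:entropy} and $\lambda\le2$, we get $\ln(1/\mu(Y))=\KL(\nu\|\mu)\ge R+2\tau$. This proves (\ref{eq:small}).

Each sampled point falls in $Y$ with probability $q\le2e^{-R-2\tau}$, and so $nq\le4e^{-\tau}\le e^{-\tau/2}$. The probability that more than $\eps^{-2}$ sampled points fall in $Y$ is at most
\[
(nq)^{\eps^{-2}}\le\exp\big(-\tau/(2\eps^2)\big)\le\exp(-2N/\eps).
\]

Any ball of radius $(1+3\eps)r$ that meets $X$ has its center within distance $4r$ of the origin. Take an $\eps r$-net of this region of size at most $(9/\eps)^d$. Every such ball is contained in a ball of radius $(1+4\eps)r$ around a net point. Since $d\le(B+1)N$, a union bound over the net shows that part 2 fails with probability at most
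\[
\exp\big(N\big[(B+1)\ln(9/\eps)-2/\eps\big]\big)\le0.01.\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:mask}}\label{app:mask}

We start from Max Cut. The linear-size reductions of Papadimitriou and Yannakakis \cite{PY} give the following. There are constants $\Delta\ge2$ and $\eta_1>0$ and a polynomial-time map from Gap-3SAT$(\eta_0)$ to a simple graph $(V,E)$ and an integer $0\le s_0\le|E|$. The graph has maximum degree at most $\Delta$, and $m\le|V|\le O(m)$. In the yes case some cut has at least $s_0$ edges. In the no case every cut has at most $s_0-\eta_1|V|$ edges.

\medskip
\textbf{The system.} Orient the edges arbitrarily. For each vertex $v$ introduce four variables $v_1,v_2,v_3,v_4$, called its \emph{shares}. For each edge $e=(u,v)$ introduce two variables $e_1,e_2$ and the three equations
\[
e_1u_1u_2v_1=1,\qquad e_2u_3v_2v_3=1,\qquad e_1e_2u_4v_4=-1.
\]
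Then $N=4|V|+2|E|\le(4+\Delta)|V|$, and every variable occurs in at most $\Delta$ equations. Let $s=2|E|+s_0$.

\medskip
\textbf{The no case.} An assignment defines a cut in which vertex $v$ lies on side $v_1v_2v_3v_4\in\{\pm1\}$. The product of the three equations of an edge says that the edge is cut. So an uncut edge has at most two satisfied equations, and every assignment satisfies at most $s-\eta_1|V|$ equations. We can take $\eta=\min\{1/2,\eta_1/(4+\Delta)\}$.

\medskip
\textbf{The yes case.} Fix a cut with at least $s_0$ edges. Define $\calS$ as follows. Independently for each vertex, choose its four shares uniformly, subject to their product being the side of the vertex. Then set $e_1=u_1u_2v_1$ and $e_2=u_3v_2v_3$ for each edge $e=(u,v)$. The first two equations of every edge hold, and the third holds for every cut edge. So $\sat(\sigma)\ge s$.

It remains to prove (\ref{eq:enum}). Every variable is a monomial in one or three shares, and distinct variables are distinct monomials. A multilinear monomial in the shares has nonzero mean only if it contains all or none of the shares of each vertex.

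We claim that $\E\sigma_S=0$ whenever $1\le|S|\le3$. If $|S|$ is odd, then $\sigma_S$ reduces to a monomial of odd degree, so its mean is zero. If $|S|=2$, then $\sigma_S$ is a nonconstant monomial. For its mean to be nonzero, it must contain all four shares of some vertex $v$. The share $v_4$ occurs in no variable other than itself, so one element of $S$ is $v_4$. The other element must then contain $v_1$, $v_2$, and $v_3$. But no variable contains three shares of one vertex. This proves the claim.

Call two variables adjacent if their monomials involve shares of a common vertex. Each vertex is involved in at most $4+2\Delta$ variables. So this graph has maximum degree at most $\Lambda=8+4\Delta$. The connected components of a set $S$ depend on disjoint sets of vertices and are therefore independent. Hence $\E\sigma_S=0$ unless every component of $S$ has at least four elements.

There are at most $N\Lambda^{2j}$ connected sets of size $j$, since each is the vertex set of a walk of length $2(j-1)$. Also $|\E\sigma_S|\le1$. So for $\theta\le1/(2\Lambda^2)$,
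\[
\sum_S(\E\sigma_S)^2\theta^{|S|}
\le\prod_{\substack{T\text{ connected}\\|T|\ge4}}\big(1+\theta^{|T|}\big)
\le\exp\Big(N\sum_{j\ge4}(\Lambda^2\theta)^j\Big)
\le\exp(2\Lambda^8\theta^4N).
\]
The lemma follows with $B=2\Lambda^8$. \qed

\end{document}
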